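\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}

\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\oball}{\mathbf U}
\newcommand{\cball}{\mathbf B}
\DeclareMathOperator{\restrict}{\llcorner}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dmn}{dmn}
\DeclareMathOperator{\Der}{D}

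\begin{document}

\title{Second-order rectifiability from touching balls\\ that need not be empty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menne and Santilli showed that the points at which a closed subset of $\R^n$
is touched by balls from $n-m$ independent directions form a second-order
rectifiable set of dimension $m$. We extend this to arbitrary Borel measures
and to balls that contain a fixed fraction of the mass. For rectifiable sets,
every fraction below one half is admissible, and one half is not. The
weakened condition characterises second-order rectifiability. For closed
sets, we also determine which surfaces are needed to cover the touched points
without exceptional set.
\end{abstract}

\paragraph{MSC-classes 2020.} 28A75 (Primary); 26B05, 49Q15, 52A20 (Secondary)

\section{Introduction}

Touching balls force second-order rectifiability even when they contain part
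of the set they touch. This is the content of the theorem below; the symbols
are explained in the last paragraph of this section.

\begin{citing}[Structural theorem for measures (see \ref{thm:main})]
Suppose $1\le m<n$ are integers, $\mu$ is a Borel regular measure over $\R^n$,
not necessarily locally finite, and $B$ is the set of $a\in\R^n$ for which
there exist linearly independent $v_1,\dots,v_{n-m}\in\R^n$ such that the union
$O(a,v)$ of the open balls $\oball(a+v_i,|v_i|)$ satisfies
\[
 \Theta^{*m}(\mu\restrict O(a,v),a)<2^{-m}\,\Theta^m_*(\mu,a).
\]

Then, $B$ is a Borel set and is countably $(\HH^m,m)$ rectifiable of class $2$.
\end{citing}

If $A$ is closed and $\mu$ is infinite on the sets meeting $A$ and zero on all
others, then $B$ consists of the points of $A$ at which the balls can be chosen
disjoint from $A$. This set is the $m$-th stratum of $A$, and its second-order
rectifiability is the main theorem of Menne and Santilli \cite[4.12]{MS19},
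which in turn contains that of Alberti \cite{Alb94} on convex sets. Their
hypothesis can be destroyed by adding a countable set to a disc. Ours is
necessary as well as sufficient: a measurable set $E$ of finite $\HH^m$ measure
is rectifiable of class $2$ if and only if $\HH^m\restrict E$ satisfies it at
almost every point of $E$, see \ref{cor:characterisation}.

The difficulty is that the part of the set lying in the balls depends on $a$,
and there is no evident way to discard it for many points at once. In fact,
there is a purely unrectifiable set of positive finite measure which has
density zero in such balls at each of its points, see \ref{ex:lower}. Thus the
lower density in the theorem cannot be replaced by the upper one.

The constant $2^{-m}$ is used only to obtain rectifiability of first order. It
is optimal for $m=1$; we do not determine the optimal constant for $m\ge2$. For
the passage from first to second order, we obtain a result that is sharp in
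every dimension and codimension.

\begin{citing}[Half-space criterion for rectifiable sets (see \ref{thm:half-space})]
Suppose $E\subset\R^n$ is $\HH^m$ measurable and $(\HH^m,m)$ rectifiable, and
$B$ is the set of $a\in E$ for which there exist linearly independent
$v_1,\dots,v_{n-m}$ such that
\[
 \Theta^m_*\big(\HH^m\restrict\{b\in E\setminus O(a,v):(b-a)\cdot e>0\},a\big)>0
\]
for every approximate unit tangent vector $e$ of $E$ at $a$.

Then, $B$ is countably $(\HH^m,m)$ rectifiable of class $2$.
\end{citing}

The balls may therefore contain nearly all of $E$ near $a$, provided the
remainder surrounds $a$. In particular, it suffices that their upper density
be less than $1/2$, see \ref{cor:half}. The conclusion fails if the value
$1/2$, or a single exceptional vector $e$, is allowed, see \ref{ex:half}. The
criterion is deduced from a statement about functions.

\begin{citing}[One-sided criterion for functions (see \ref{thm:functions})]
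Suppose $f:\R^m\to\R$ is $\LL^m$ measurable, and $X$ is the set of $x$ for
which there exist $p\in\R^m$ and $\kappa<\infty$ such that
\[
 \{y:f(y)\le f(x)+p\cdot(y-x)+\kappa|y-x|^2,\ (y-x)\cdot e>0\}
\]
has positive lower density at $x$ for every unit vector $e$.

Then, $\LL^m$ almost all of $X$ is covered by countably many sets on each of
which $f$ agrees with a function of class $2$.
\end{citing}

To prove it, we slide paraboloids against the graph from the side on which
nothing is assumed. The hypothesis controls the slopes at the contact points
only at scales at which the relevant part of $X$ nearly fills a ball, and
contact points need not be points of density. A covering argument shows that
the uncontrolled contact points cannot account for all slopes.

\paragraph{Connection to other criteria for rectifiability}
The earlier criteria of this kind known to us are either one-sided and
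pointwise, or two-sided and approximate. To the first group belong \cite{MS19}
and the theorem of Azagra, Ferrera, Garc\'ia-Bravo, and G\'omez-Gil
\cite{AFGG18}, in which the above inequality for $f$ is required for all $y$
near $x$. To the second belong the theorem of Isakov and of Liu and Tai for
functions (see \cite{LT94}) and those of Santilli \cite{San19} and of Del Nin
and Idu \cite[Theorem 1.1]{DI22} for sets. In the last two, the entire
complement of a parabolic neighbourhood of an $m$ dimensional plane must have
density zero, respectively upper density less than $240^{-m-1}$; in return, no
lower density bound is needed. Our criteria are one-sided and approximate at
the same time.

\paragraph{Connection to differences of convex functions}
Zaj\'i\v cek \cite{Zaj79} covered the singular sets of convex functions,
without exceptional set, by countably many DC surfaces, that is, graphs of maps
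whose components are differences of convex functions. Rataj and Zaj\'i\v cek
did the same for sets of positive reach, with semiconcave surfaces in
codimension one \cite[5.1, 5.9]{RZ17}; see \cite{RZ25} for further results on
such sets. In \ref{thm:semiconcave}, we cover the strata of arbitrary closed
sets by graphs whose components are all semiconcave. Every such graph is itself
a stratum, so this description is exact.

\paragraph{Notation}
Throughout, $1\le m<n$ are integers, $k=n-m$, and $\R^n=\R^m\times\R^k$. We
use the terminology of \cite{Fed69}. Thus $\oball(a,r)$ and $\cball(a,r)$ are
open and closed balls, $\alpha(m)$ is the volume of the unit ball of $\R^m$,
$\Theta^{*m}(\mu,a)$ and $\Theta^m_*(\mu,a)$ are the upper and lower limits of
$\mu\,\cball(a,r)/(\alpha(m)r^m)$ as $r\to0+$, and $\Tan^m$ is the approximate
tangent cone. An $(\HH^m,m)$ rectifiable set has finite $\HH^m$ measure. A set
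is \emph{countably $(\HH^m,m)$ rectifiable of class $2$} if $\HH^m$ almost all
of it is covered by countably many $m$ dimensional submanifolds of class $2$.
The image of $S$ under a relation $C$ is $C[S]$. We use the following standard
facts, in which $\mu$ is Borel regular.
\begin{enumerate}
\item[(A)] If $G$ is open, $Y\subset G$, and $\Theta^{*m}(\mu,y)>t>0$ for
$y\in Y$, then $t\,\HH^m(Y)\le\mu(G)$ \cite[2.10.19\,(3)]{Fed69}.
\item[(B)] If $S$ is $\mu$ measurable and $\mu(S)<\infty$, then
$\Theta^m(\mu\restrict S,a)=0$ for $\HH^m$ almost all $a\notin S$
\cite[2.10.19\,(4)]{Fed69}.
\item[(C)] A countably $(\HH^m,m)$ rectifiable set is $\HH^m$ almost covered by
countably many $m$ dimensional submanifolds of class $1$ \cite[3.2.29]{Fed69}.
\item[(D)] Suppose $Z\subset\R^m$ is compact, $u:Z\to\R$, $q:Z\to\R^m$ is
Lipschitzian, $c<\infty$, and $|u(x')-u(x)-q(x)\cdot(x'-x)|\le c|x'-x|^2$ for
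$x,x'\in Z$. Then $u$ agrees with a function of class $2$ on $\R^m$ outside a
subset of $Z$ of arbitrarily small $\LL^m$ measure. This is Whitney's extension
theorem \cite[VI.2.3]{Ste70} followed by \cite[3.1.15]{Fed69}.
\end{enumerate}

\section{Contact sets}

This section contains the one-sided criterion for functions,
\ref{thm:functions}. The main step is \ref{lem:contact}, which assumes uniform
bounds and finds a set of positive measure on which the function is of
class $2$.

\begin{definition}\label{def:surround}
An $\LL^m$ measurable set $G\subset\R^m$ \emph{surrounds} $x\in\R^m$ if
\[
 \Theta^m_*\big(\LL^m\restrict\{y\in G:(y-x)\cdot e>0\},x\big)>0
 \quad\text{for every $e\in\mathbf S^{m-1}$}.
\]
\end{definition}

\begin{remark}\label{rem:uniform}
This property survives the removal from $G$ of a measurable set of density zero
at $x$. Moreover, it implies that, for all sufficiently small $\delta>0$,
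\[
 \LL^m\{y\in G\cap\cball(x,r):(y-x)\cdot e\ge\delta r\}\ge\delta r^m
 \quad\text{for $e\in\mathbf S^{m-1}$ and $0<r\le\delta$}.
\]
Otherwise, the inequality fails for some $\delta_i\to0$, $r_i\le\delta_i$, and
$e_i\to e$. The points of $\cball(x,r_i)$ with $(y-x)\cdot e>0$ and
$(y-x)\cdot e_i<\delta_ir_i$ lie in a slab of width $(\delta_i+|e-e_i|)r_i$,
so the lower density in \ref{def:surround} vanishes for this $e$.
\end{remark}

\begin{lemma}\label{lem:contact}
Suppose $K\subset W$ are compact subsets of $\R^m$, $\LL^m(K)>0$, $f:W\to\R$
is continuous, $0<\delta<1$, and $H(x,p,e,r)$ denotes the set of
$y\in W\cap\cball(x,r)$ satisfying
\[
 (y-x)\cdot e\ge\delta r\quad\text{and}\quad
 f(y)\le f(x)+p\cdot(y-x)+r^2/\delta.
\]
Suppose that for every $x\in K$ there exists $p\in\R^m$ with
\begin{equation}\label{eq:hypothesis}
 \LL^m(H(x,p,e,r))\ge\delta r^m
 \quad\text{for $e\in\mathbf S^{m-1}$ and $0<r\le\delta$}.
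\end{equation}

Then, $f$ agrees with some function $g:\R^m\to\R$ of class $2$ on a subset of
$K$ of positive $\LL^m$ measure.
\end{lemma}

\begin{proof}
Let $\Gamma=16/\delta^2$. By the density theorem and Egorov's theorem, there
are a compact set $F\subset K$ with $\LL^m(F)>0$ and $0<r_1\le\delta$ such that
$\LL^m(\cball(z,2r)\setminus K)<\delta r^m$ for $z\in F$ and $0<r\le r_1$.
Hence, if $x\in K$, $p$ is as in \eqref{eq:hypothesis}, and $|e|=1$, then
\begin{equation}\label{eq:meets}
 K\cap H(x,p,e,r)\ne\varnothing
 \quad\text{whenever $\dist(x,F)<r\le r_1$}.
\end{equation}
After a translation, $0\in F$ and $0$ is a point of density of $F$. Choose
$R>0$ and then $\Lambda\ge1/\delta$ such that
\begin{gather*}
 4R\le\delta r_1,\qquad
 \LL^m(\cball(0,2R)\setminus F)<\alpha(m)\big(R/(10\Gamma)\big)^m,\\
 \diam f[K]<\Lambda R^2/2.
\end{gather*}
Let $u(x)=f(x)+\Lambda|x|^2$, and let $C$ be the compact set of all
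$(x,q)\in K\times\cball(0,\Lambda R/2)$ such that
\[
 u(y)\ge u(x)+q\cdot(y-x)\quad\text{for $y\in K$}.
\]
Minimising $u(y)-q\cdot y$ over $K$ shows that $C[K]=\cball(0,\Lambda R/2)$.
If $(x,q)\in C$, the choice $y=0$ gives $\Lambda|x|(|x|-R/2)<\Lambda R^2/2$,
hence $|x|<R$.

We claim that
\begin{equation}\label{eq:slopes}
 |q-q'|\le\Gamma\Lambda\max\{|x-x'|,\dist(x,F)\}
 \quad\text{for $(x,q),(x',q')\in C$}.
\end{equation}
The maximum is less than $2R$. Let $s<2R$ be any number exceeding it, and put
$r=2s/\delta$, so that $\dist(x,F)<r\le r_1$. Take $p$ for $x$ as in
\eqref{eq:hypothesis} and let $\pi=p+2\Lambda x$. For each unit vector $e$,
\eqref{eq:meets} provides $y\in K$ with
\[
 (y-x)\cdot e\ge2s\quad\text{and}\quad
 u(y)\le u(x)+\pi\cdot(y-x)+2\Lambda r^2.
\]
On the other hand, the definition of $C$ yields
$u(y)\ge u(x)+q\cdot(y-x)$ and
\begin{align*}
 u(y)&\ge u(x')+q'\cdot(y-x')\ge u(x)+q\cdot(x'-x)+q'\cdot(y-x')\\
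 &\ge u(x)+q'\cdot(y-x)-s|q-q'|.
\end{align*}
We use the first lower bound with $e$ such that $q-\pi=|q-\pi|e$, and the
second with $e$ such that $q'-\pi=|q'-\pi|e$. This gives
\[
 2s|q-\pi|\le2\Lambda r^2,\qquad 2s|q'-\pi|\le2\Lambda r^2+s|q-q'|.
\]
Adding, we get $s|q-q'|\le4\Lambda r^2=\Gamma\Lambda s^2$, and
\eqref{eq:slopes} follows as $s$ decreases to the maximum.

Now let $Y=(\dmn C)\setminus F$, $Z=(\dmn C)\cap F$, and $\rho(x)=\dist(x,F)$.
Since $0<\rho<R$ on $Y$, Vitali's covering lemma gives a countable set
$N\subset Y$ such that the balls $\cball(x,\rho(x))$, $x\in N$, cover $Y$,
while the balls $\cball(x,\rho(x)/5)$ are disjoint. The latter lie in
$\cball(0,2R)\setminus F$. By \eqref{eq:slopes}, each set
$C[\cball(x,\rho(x))]$ with $x\in N$ lies in a ball of radius
$\Gamma\Lambda\rho(x)$. Therefore
\[
 \LL^m(C[Y])\le(5\Gamma\Lambda)^m\LL^m(\cball(0,2R)\setminus F)
 <\alpha(m)(\Lambda R/2)^m=\LL^m(C[K]),
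\]
so $\LL^m(C[Z])>0$. By \eqref{eq:slopes} again, the part of $C$ above the
compact set $Z$ is a Lipschitzian function $q:Z\to\R^m$. Consequently
$\LL^m(Z)>0$. For $x,x'\in Z$, we have
\[
 0\le u(x')-u(x)-q(x)\cdot(x'-x)\le(q(x')-q(x))\cdot(x'-x)
 \le\Gamma\Lambda|x'-x|^2.
\]
We apply (D) to $u|Z$ and subtract $\Lambda|\cdot|^2$.
\end{proof}

\begin{remark}
Estimating a contact set through the slopes of touching paraboloids is the
Alexandrov--Bakelman--Pucci method, in the form used by Savin \cite{Sav07}.
Working at scales above the distance to a closed set of uniform density points
is a classical device of differentiation theory, see
\cite[Chapter VIII]{Ste70}.
\end{remark}

\begin{theorem}\label{thm:functions}
Suppose $W\subset\R^m$ and $f:W\to\R$ are $\LL^m$ measurable, and $X$ is the
set of $x\in W$ for which there exist $p\in\R^m$ and $\kappa<\infty$ such that
\[
 \{y\in W:f(y)\le f(x)+p\cdot(y-x)+\kappa|y-x|^2\}
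\]
surrounds $x$.

Then, there exist functions $g_1,g_2,\ldots:\R^m\to\R$ of class $2$ such that,
for $\LL^m$ almost all $x\in X$, we have $f(x)=g_i(x)$ for some $i$.
\end{theorem}

\begin{proof}
By Lusin's theorem, the density theorem, and the first sentence of
\ref{rem:uniform}, we may assume that $W$ is compact and $f$ is continuous. For
$0<\delta<1$, let $X_\delta$ be the set of $x\in W$ for which
\eqref{eq:hypothesis} holds with some $p\in\cball(0,1/\delta)$. If
$(x_i,p_i)\to(x,p)$, then every point belonging to infinitely many of the sets
$H(x_i,p_i,e,r)$ belongs to $H(x,p,e,r)$. Hence $X_\delta$ is compact by
Fatou's lemma. By \ref{rem:uniform}, the sets $X_{1/2},X_{1/3},\ldots$ cover
$X$.

Fix $\delta$. To each countable family of functions of class $2$, assign the
measure of the subset of $X_\delta$ on which $f$ agrees with some member. The
supremum of these numbers is attained, namely by the union of a maximising
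sequence of families. If the remaining part of $X_\delta$ had positive measure,
it would contain a compact set $K$ of positive measure, and \ref{lem:contact}
would contradict maximality.
\end{proof}

\section{Semiconcave graphs}

Here we translate conditions on balls into scalar inequalities, see
\ref{rem:rational}, and treat the case of empty balls in
\ref{thm:semiconcave}. That case will be needed at the points where a measure
is not locally finite.

\begin{definition}
Let $V$ be the open set of linearly independent $k$-tuples
$v=(v_1,\dots,v_k)$ of vectors in $\R^n$, and let
\[
 O(a,v)=\bigcup_{i=1}^k\oball(a+v_i,|v_i|)\quad\text{for $a\in\R^n$, $v\in V$}.
\]
As in \cite{MS19}, the \emph{$m$-th stratum} of a closed set $A\subset\R^n$ is
the set of $a\in A$ such that $A\cap O(a,v)=\varnothing$ for some $v\in V$.
\end{definition}

\begin{remark}\label{rem:balls}
We have $b\notin O(a,v)$ if and only if $2v_i\cdot(b-a)\le|b-a|^2$ for all $i$.
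For each $r>0$, we have $O(a,sv)\subset O(a,v)\cap\oball(a,r)$ for all small
$s>0$.
\end{remark}

\begin{remark}\label{rem:rational}
Suppose $v_i=(u_i,w_i)\in\R^m\times\R^k$ and $w_1,\dots,w_k$ form a basis of
$\R^k$. The linear combinations of the $w_i$ with positive coefficients form a
nonempty open set, which contains a basis $z_1,\dots,z_k\in\mathbf Q^k$ of
$\R^k$. Forming the same combinations of the inequalities in \ref{rem:balls},
we find $p_1,\dots,p_k\in\R^m$ and $c<\infty$ such that
\[
 z_j\cdot(\eta-y)\le p_j\cdot(\xi-x)+c\,|(\xi,\eta)-(x,y)|^2
\]
whenever $(\xi,\eta)\notin O((x,y),v)$ and $j=1,\dots,k$.
\end{remark}

\begin{definition}
A \emph{semiconcave graph} is the image, under a linear automorphism of $\R^n$,
of the graph of a map $g:\R^m\to\R^k$ such that, for some $0\le\kappa<\infty$,
all the functions $g_j-\kappa|\cdot|^2$ are concave.
\end{definition}

\begin{theorem}\label{thm:semiconcave}
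The following two statements hold.
\begin{enumerate}
\item The $m$-th stratum of every closed subset of $\R^n$ is contained in the
union of countably many semiconcave graphs.
\item Every semiconcave graph is closed, countably $m$ rectifiable, and equal
to its own $m$-th stratum.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ belong to the $m$-th stratum of $A$. After a permutation of the
coordinates, \ref{rem:rational} applies to the corresponding $v$. Composing the
permutation with $(\xi,\eta)\mapsto(\xi,z_1\cdot\eta,\dots,z_k\cdot\eta)$, we
obtain an automorphism $T$ with rational matrix and a positive integer $l$ such
that $(x,y)=T(a)$ has the following property: there are
$p_j(x,y)\in\R^m\cap\cball(0,l)$ with
\[
 \eta_j-y_j\le p_j(x,y)\cdot(\xi-x)+l\,|(\xi,\eta)-(x,y)|^2
\]
for $(\xi,\eta)\in T[A]$ and $j=1,\dots,k$. There are only countably many pairs
$(T,l)$. It thus suffices to cover a nonempty set $S\subset T[A]$ of points
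with this property such that $\diam S\le1/(2kl)$.

If $(x,y),(\xi,\eta)\in S$ have distance $d$, the inequalities at both points
give $|\eta_j-y_j|\le l|\xi-x|+ld^2$. Hence $d\le(1+kl)|\xi-x|+d/2$, and
$ld^2\le\kappa|\xi-x|^2$ with $\kappa=4l(1+kl)^2$. Define
\[
 g_j(\xi)=\inf\{y_j+p_j(x,y)\cdot(\xi-x)+\kappa|\xi-x|^2:(x,y)\in S\}
 \quad\text{for $\xi\in\R^m$}.
\]
This is finite because $S$ is bounded, and $g_j-\kappa|\cdot|^2$ is an infimum
of affine functions. For $(\xi,\eta)\in S$, every term is at least $\eta_j$,
with equality for $(x,y)=(\xi,\eta)$. So $S$ lies in the graph of $g$, which
proves the first statement.

Conversely, suppose the functions $g_j-\kappa|\cdot|^2$ are concave, $G$ is the
graph of $g$, and $T$ is a linear automorphism. Then $g$ is locally
Lipschitzian, so $T[G]$ is closed and countably $m$ rectifiable. Each
$x\in\R^m$ admits $p_j\in\R^m$ with
$g_j(\xi)-g_j(x)-p_j\cdot(\xi-x)\le\kappa|\xi-x|^2$ for all $\xi$. With the
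standard basis $e_1,\dots,e_k$ of $\R^k$, the vectors
$v_j=(T^{-1})^*(-p_j,e_j)$ are linearly independent, and $a=T(x,g(x))$
satisfies $v_j\cdot(b-a)\le\kappa\|T^{-1}\|^2|b-a|^2$ for $b\in T[G]$. By
\ref{rem:balls}, $O(a,sv)$ misses $T[G]$ for small $s>0$.
\end{proof}

\begin{remark}
The use of rational directions and envelopes follows the method of
\cite{Zaj79}. Semiconcave graphs are DC surfaces, but they cover fewer sets.
Indeed, consider the graph in $\R^2$ of a difference of convex functions having
corners of both signs in every interval. The corners of a semiconcave graph all
turn in the same sense, so by Baire's theorem countably many semiconcave graphs
cannot cover this curve.
\end{remark}

\section{Touching density}

We first derive the half-space criterion in \ref{thm:half-space} and its form
for measures in \ref{cor:half}. First-order rectifiability comes from
\ref{lem:cone}, and the two are combined in the structural theorem,
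\ref{thm:main}. Two corollaries and the examples on sharpness close the paper.

\begin{theorem}\label{thm:half-space}
Suppose $E\subset\R^n$ is $\HH^m$ measurable and $(\HH^m,m)$ rectifiable, and
$B$ is the set of $a\in E$ for which there exists $v\in V$ such that
\[
 \Theta^m_*\big(\HH^m\restrict\{b\in E\setminus O(a,v):(b-a)\cdot e>0\},a\big)>0
\]
whenever $0\ne e\in\Tan^m(\HH^m\restrict E,a)$.

Then, $B$ is countably $(\HH^m,m)$ rectifiable of class $2$.
\end{theorem}

\begin{proof}
By (C), $E$ is almost covered by countably many sets $M$, each of which is,
after an isometry, the graph of a Lipschitzian map $g:W\to\R^k$ of class $1$ on
an open ball $W\subset\R^m$. By (B), both $E\setminus M$ and $M\setminus E$
have $\HH^m$ density zero at almost all points of $E\cap M$. We may therefore
assume $E=M$. Let $\Phi(y)=(y,g(y))$ and $L=\Lip\Phi$.

Suppose $a=\Phi(x)\in B$, let $v$ be as in the statement, and put
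$G=\{y\in W:\Phi(y)\notin O(a,v)\}$. We show that $G$ surrounds $x$. Given
$\omega\in\mathbf S^{m-1}$, there is $e$ in the image of $\Der\Phi(x)$, which
equals $\Tan^m(\HH^m\restrict M,a)$, with $\Der\Phi(x)^*e=\omega$. Since
$(\Phi(y)-a)\cdot e=(y-x)\cdot\omega+o(|y-x|)$, the set of $y$ with
$(\Phi(y)-a)\cdot e>0\ge(y-x)\cdot\omega$ has density zero at $x$. Moreover,
\[
 \HH^m(\Phi[S]\cap\cball(a,r))\le L^m\LL^m(S\cap\cball(x,r))
 \quad\text{for $S\subset W$}.
\]
Hence $\{y\in G:(y-x)\cdot\omega>0\}$ has positive lower density at $x$, as
required.

For $y\in G$, we have $2v_i\cdot(\Phi(y)-a)\le L^2|y-x|^2$, and thus
$(y-x)\cdot\Der\Phi(x)^*v_i\le o(|y-x|)$. As $G$ surrounds $x$, this forces
$\Der\Phi(x)^*v_i=0$. Writing $v_i=(u_i,w_i)$, we get $u_i=-\Der g(x)^*w_i$,
so the $w_i$ are linearly independent. Now \ref{rem:rational} gives a basis
$z_1,\dots,z_k\in\mathbf Q^k$ of $\R^k$ with
\[
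 z_j\cdot g(y)\le z_j\cdot g(x)+p_j\cdot(y-x)+cL^2|y-x|^2
 \quad\text{for $y\in G$}.
\]
So $x$ belongs to the set $X$ of \ref{thm:functions} for each of the functions
$z_j\cdot g$.

Apply \ref{thm:functions} to $z\cdot g$ for every $z\in\mathbf Q^k$, and
collect the resulting functions in one countable family. For $\LL^m$ almost all
$x\in\Phi^{-1}[B]$, there are then a basis $z_1,\dots,z_k\in\mathbf Q^k$ and
members $h_1,\dots,h_k$ of the family such that $\Phi(x)$ lies in
\[
 \{(\xi,\eta):z_j\cdot\eta=h_j(\xi)\text{ for }j=1,\dots,k\}.
\]
These are countably many $m$ dimensional submanifolds of class $2$, and $\Phi$
maps $\LL^m$ null sets to $\HH^m$ null sets.
\end{proof}

\begin{definition}
Suppose $\mu$ is a Borel regular measure over $\R^n$. Its \emph{touching
density} at $a\in\R^n$ is
\[
 \tau(\mu,a)=\inf\{\Theta^{*m}(\mu\restrict O(a,v),a):v\in V\}.
\]
\end{definition}

\begin{remark}\label{rem:borel}
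Densities may be computed with open balls in place of closed ones. By Fatou's
lemma, $\mu\,\oball(a,r)$ and $\mu(O(a,v)\cap\oball(a,r))$ are lower
semicontinuous in $a$ and in $(a,v)$, respectively. It follows that
$\Theta^{*m}(\mu,\cdot)$ and $\Theta^m_*(\mu,\cdot)$ are Borel functions. It
also follows that, for compact $Q\subset V$ and $s,r_0>0$, the set of $a$ for
which some $v\in Q$ satisfies
\[
 \mu(O(a,v)\cap\oball(a,r))\le sr^m\quad\text{for $0<r\le r_0$}
\]
is closed. Each set $\{a:\tau(\mu,a)<t\}$ is a countable union of such sets, so
$\tau(\mu,\cdot)$ is a Borel function.
\end{remark}

\begin{corollary}\label{cor:half}
Suppose $\mu$ is a Borel regular measure over $\R^n$, $E$ is countably
$(\HH^m,m)$ rectifiable, and
\[
 \tau(\mu,a)<\tfrac12\Theta^{*m}(\mu,a)\quad\text{for $a\in E$}.
\]

Then, $E$ is countably $(\HH^m,m)$ rectifiable of class $2$.
\end{corollary}

\begin{proof}
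By (C) and a countable decomposition, we may assume that $E$ lies in an $m$
dimensional submanifold $M$ of class $1$ with $\HH^m(M)<\infty$, and that there
is a number $t$ with $2\tau(\mu,a)<t<\Theta^{*m}(\mu,a)$ for $a\in E$. The
Borel set $Y=\{a\in M:\Theta^{*m}(\mu,a)>t\}$ contains $E$. Applying (A) to the
open sets $O(a,v)\cap\oball(a,r)$, we find for each $a\in E$ some $v\in V$ with
\[
 \Theta^{*m}(\HH^m\restrict(Y\cap O(a,v)),a)<1/2.
\]
By (B), $M\setminus Y$ has density zero at almost all $a\in Y$. At such a
point, $\Tan^m(\HH^m\restrict Y,a)=\Tan(M,a)$, and
$\{b\in Y:(b-a)\cdot e>0\}$ has density $1/2$ for every nonzero $e$ in this
plane. The conclusion follows from \ref{thm:half-space} applied to $Y$.
\end{proof}

The next lemma concerns a single ball. It turns a one-sided bound on the mass
into a two-sided bound on the position of nearby points.

\begin{lemma}\label{lem:cone}
Suppose $0<\lambda<2^{-m}$ and $0<\sigma<1$. Then, there exists
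$\varepsilon>0$ with the following property.

Suppose $\mu$ is a finite Borel regular measure over $\R^n$, $S\subset\R^n$ is
closed, $0\ne w\in\R^n$, $t,r_0>0$, and for every $x\in S$ there exists
$v\in\R^n$ with $|v-w|\le\varepsilon|w|$ such that
\[
 \mu\,\cball(x,r)\ge tr^m\quad\text{and}\quad
 \mu(\oball(x+v,|v|)\cap\oball(x,r))\le\lambda tr^m
 \quad\text{for $0<r\le r_0$}.
\]
If $a\in S$ and $\Theta^m(\mu\restrict(\R^n\setminus S),a)=0$, then
\[
 |w\cdot(y-a)|\le\sigma|w||y-a|
 \quad\text{for all $y\in S$ sufficiently close to $a$}.
\]
\end{lemma}

\begin{proof}
Choose a positive integer $N$ such that $\gamma=(\sigma/2)^{1/N}$ satisfies
$\gamma^m>2^m\lambda$, and let $\varepsilon=\sigma/(8N)$. Put
$h(z)=z\cdot w/|w|$. Suppose $y\in S$ violates the asserted inequality and
$d=|y-a|\le\min\{\varepsilon|w|,r_0/2\}$. Write $\{a,y\}=\{b,c\}$ so that
$h(b)-h(c)>\sigma d$. For $j=0,\dots,N$, let
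\[
 s_j=h(c)+4j\varepsilon d,\qquad d_j=\dist(b,\{z\in S:h(z)\le s_j\}).
\]
Then $d\ge d_0\ge\dots\ge d_N\ge\sigma d/2$, so $d_{j+1}\ge\gamma d_j$ for some
$j<N$. Choose $x\in S$ with $h(x)\le s_j$ and $|x-b|=d_j$, and let $v$ be the
vector associated with $x$.

If $z\in S\cap\oball(b,d_{j+1})$, then $h(z)>s_{j+1}$ and $|z-x|<2d_j\le2d$,
whence
\[
 v\cdot(z-x)>4\varepsilon|w|d-2\varepsilon|w|d\ge2d^2>|z-x|^2/2.
\]
Thus $S\cap\oball(b,d_{j+1})\subset\oball(x+v,|v|)\cap\oball(x,2d_j)$. Since
$\oball(b,d_{j+1})\subset\cball(a,2d)$, we obtain
\[
 t(\gamma d_j)^m\le\mu\,\oball(b,d_{j+1})
 \le\lambda t(2d_j)^m+\mu(\cball(a,2d)\setminus S).
\]
Hence $\mu(\cball(a,2d)\setminus S)\ge t(\gamma^m-2^m\lambda)(\sigma d/2)^m$,
which is impossible for small $d$.
\end{proof}

\begin{remark}
Emptying a cone by means of a lower density bound is a classical argument, see
\cite[Chapter 15]{Mat95}. Applied directly to $b$ and $c$, it would require
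$\lambda$ to be small in terms of $\sigma$. Passing from $c$ to $x$ removes
this dependence, and so the constant in \ref{thm:main} does not depend on the
angles between the $v_i$.
\end{remark}

\begin{theorem}\label{thm:main}
Suppose $\mu$ is a Borel regular measure over $\R^n$. Then,
\[
 B=\{a\in\R^n:\tau(\mu,a)<2^{-m}\Theta^m_*(\mu,a)\}
\]
is a Borel set which is countably $(\HH^m,m)$ rectifiable of class $2$.
\end{theorem}

\begin{proof}
By \ref{rem:borel}, $B$ is a Borel set. By \ref{cor:half}, it is enough to show
that $B$ is countably $(\HH^m,m)$ rectifiable.

Let $A$ be the closed set of points all of whose neighbourhoods have infinite
$\mu$ measure. If $a\in A\cap B$, then $\tau(\mu,a)<\infty$, so for some
$v\in V$ and $r>0$ the open set $O(a,v)\cap\oball(a,r)$ has finite measure and
hence misses $A$. By \ref{rem:balls}, $a$ belongs to the $m$-th stratum of $A$.
Thus $A\cap B$ is countably $m$ rectifiable by \ref{thm:semiconcave}. The
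complement of $A$ is a countable union of open sets of finite measure.
Restricting $\mu$ to these, we may assume $\mu(\R^n)<\infty$.

Fix a rational number $0<\lambda<2^{-m}$. For $w\in V$, let $P_w$ be the
orthogonal projection onto the $m$ dimensional subspace perpendicular to
$w_1,\dots,w_k$. Choose $0<\sigma<1$, depending on $w$, such that for
$u\in\R^n$
\[
 |w_i\cdot u|\le\sigma|w_i||u|\text{ for all $i$}\quad\text{implies}\quad
 |u|\le2|P_w(u)|.
\]
Take $\varepsilon$ from \ref{lem:cone}, and a compact neighbourhood
$Q_w\subset V$ of $w$ whose members $v$ satisfy $|v_i-w_i|\le\varepsilon|w_i|$
for all $i$. Select countably many $Q_w$ that cover $V$. For each of them and
for rational $t,r_0>0$, let $S$ be the set of $x$ for which there exists
$v\in Q_w$ with
\[
 \mu\,\cball(x,r)\ge tr^m\quad\text{and}\quad
 \mu(O(x,v)\cap\oball(x,r))\le\lambda tr^m\quad\text{for $0<r\le r_0$}.
\]
As $\lambda$, $w$, $t$, and $r_0$ vary, these countably many sets cover $B$.
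Each is closed, by \ref{rem:borel} and the upper semicontinuity of
$\mu\,\cball(\cdot,r)$.

By (B), $\Theta^m(\mu\restrict(\R^n\setminus S),a)=0$ for $\HH^m$ almost all
$a\in S$. At such a point, we apply \ref{lem:cone} to each of $w_1,\dots,w_k$
and obtain a positive integer $l$ with
\[
 |y-a|\le2|P_w(y-a)|\quad\text{for $y\in S\cap\cball(a,1/l)$}.
\]
On any set of such points with the same $l$ and of diameter at most $1/l$, the
map $P_w$ is injective and has a Lipschitzian inverse. Therefore $S$ is
countably $(\HH^m,m)$ rectifiable.
\end{proof}

\begin{remark}
Suppose $A$ is closed, $\mu(S)=\infty$ if $S$ meets $A$, and $\mu(S)=0$
otherwise. Then $\Theta^m_*(\mu,\cdot)$ is infinite on $A$ and zero elsewhere,
and $B$ is the $m$-th stratum of $A$ by \ref{rem:balls}. So \ref{thm:main} and
\ref{thm:semiconcave} contain \cite[4.12]{MS19}, apart from its elementary
cases $m=0$ and $m=n$. That theorem has not been used in our proofs.
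\end{remark}

\begin{corollary}\label{cor:characterisation}
Suppose $E\subset\R^n$ is $\HH^m$ measurable, $\HH^m(E)<\infty$, and
$\mu=\HH^m\restrict E$. Then, the following three conditions are equivalent.
\begin{enumerate}
\item $E$ is countably $(\HH^m,m)$ rectifiable of class $2$.
\item $\tau(\mu,a)=0<\Theta^m_*(\mu,a)$ for $\HH^m$ almost all $a\in E$.
\item $\tau(\mu,a)<2^{-m}\Theta^m_*(\mu,a)$ for $\HH^m$ almost all $a\in E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M$ be an $m$ dimensional submanifold of class $2$ of finite measure. At
almost all $a\in E\cap M$, both $E\setminus M$ and $M\setminus E$ have density
zero by (B), and $O(a,v)$ misses $M$ if $v$ is a basis of sufficiently short
normal vectors. So the first condition implies the second. The second implies
the third, and the third implies the first by \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:height}
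Suppose $\mu$ is a Borel regular measure over $\R^n$, $0<p<\infty$, and $E$ is
the set of $a$ such that $\Theta^m_*(\mu,a)>0$ and, for some $v\in V$,
\[
 \limsup_{r\to0+}\,r^{-m-2p}\int_{\cball(a,r)}
 \sum_{i=1}^k\max\{v_i\cdot(x-a),0\}^p\,\mathrm d\mu(x)<\infty.
\]

Then, $E$ is countably $(\HH^m,m)$ rectifiable of class $2$.
\end{corollary}

\begin{proof}
Let $c<\infty$ exceed the upper limit at $a\in E$, and let $s>0$. If
$x\in O(a,sv)$ and $|x-a|>r/2$, then $v_i\cdot(x-a)>r^2/(8s)$ for some $i$.
Hence, for small $r$,
\[
 \mu\big(O(a,sv)\cap\cball(a,r)\setminus\cball(a,r/2)\big)\le c(8s)^pr^m.
\]
Summing over the radii $2^{-j}r$ and letting $s\to0$, we get $\tau(\mu,a)=0$.
Now apply \ref{thm:main}.
\end{proof}

\begin{remark}
For criteria in terms of the two-sided distance to a plane, compare
\cite[Corollary 1.6]{DI22}.
\end{remark}

In both examples below, $v$ consists of the last $k$ standard basis vectors of
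$\R^n$. Given $f:\R\to\R$, we write $\Phi(x)=(x,f(x_1),0,\dots,0)\in\R^n$ for
$x\in\R^m$. If $\Phi(y)\in O(\Phi(x),v)$, then \ref{rem:balls} gives
\begin{equation}\label{eq:above}
 f(y_1)-f(x_1)>|y_1-x_1|^2/2.
\end{equation}

\begin{example}\label{ex:half}
\emph{There are an $m$ dimensional submanifold $M$ of class $1$ and a compact
set $E\subset M$ with $\HH^m(E)>0$ such that
$M\cap O(a,v)\subset\{b:b_1>a_1\}$ for $a\in E$, while $E$ meets every $m$
dimensional submanifold of class $2$ in an $\HH^m$ null set.}

For $j=1,2,\ldots$, let $\phi_j(t)=\max\{0,1-8j^2\dist(2^jt,\mathbf Z)\}$, and
let $f$ be a primitive of the continuous function $\sum_jj^{-2}\phi_j$. The
compact set $K=\{t\in[0,1]:f'(t)=0\}$ has measure at least
$1-\sum_j(4j^2)^{-1}>0$. Integrating $\phi_j$ over one period shows that
$|f(s)-f(t)|\ge2^{-j}/(8j^4)$ whenever $|s-t|\ge2^{-j}$. Hence
\begin{equation}\label{eq:growth}
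 \lim_{s\to t}|f(s)-f(t)|/|s-t|^2=\infty\quad\text{for $t\in\R$}.
\end{equation}
Let $M=\Phi[(-1,2)^m]$ and $E=\Phi[K\times[0,1]^{m-1}]$. Since $f$ is
nondecreasing, \eqref{eq:above} gives the asserted inclusion.

Suppose a submanifold $N$ of class $2$ met $E$ in a set of positive measure. At
almost all points of $E\cap N$, the tangent plane of $N$ equals that of $M$,
which is $\R^m\times\{0\}$, so $N$ is locally a graph over $\R^m$ there. By
Fubini's theorem, $f$ would agree with a function $h$ of class $2$ on a subset
of $K$ of positive measure. At a nonisolated point $t$ of that subset,
$h'(t)=f'(t)=0$, contrary to \eqref{eq:growth}.

For $\mu=\HH^m\restrict M$ and $a\in E$, we have
$\tau(\mu,a)\le\frac12=\frac12\Theta^m(\mu,a)$. So equality cannot be admitted
in \ref{cor:half}, nor in \ref{thm:main} when $m=1$. Moreover, at points of
$E$, the set $M$ satisfies the inequality in \ref{thm:half-space} for all unit
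tangent vectors other than $(1,0,\dots,0)$.
\end{example}

\begin{remark}
Functions of class $1$ that agree with functions of class $2$ only on null sets
go back to Kohn \cite{Koh77}. What matters here is that $f$ is also monotone.
\end{remark}

\begin{example}\label{ex:lower}
\emph{There is a purely $(\HH^m,m)$ unrectifiable Borel set $E$ with
$0<\HH^m(E)<\infty$ such that $\mu=\HH^m\restrict E$ satisfies
$\Theta^m(\mu\restrict O(a,v),a)=0$ for every $a\in E$.}

Let $h_1=1$, $h_{j+1}=(h_j/(4j))^2$, and $l_j=h_j/j$. Define
\[
 W_j=\bigcup_{i\in\mathbf Z}[ih_j,ih_j+l_j),\qquad
 f=\sum_{j=1}^\infty h_j\mathbf 1_{W_j},\qquad E=\Phi\big[[0,1)^m\big].
\]
The numbers $1/h_j$ and $l_j/h_{j+1}=16j/h_j$ are integers, and
$\sum_{i>j}h_i\le l_j/8$. Thus $W_1,\dots,W_j$ are unions of intervals
$[il_j,(i+1)l_j)$, on each of which $f$ oscillates by at most $l_j$. Projecting
onto $\R^m$, and covering by the corresponding cubes, we get
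$\LL^m(S)\le\HH^m(\Phi[S])\le c\,\LL^m(S)$ for $S\subset\R^m$, with $c$
depending only on $m$. The sets $W_j\cap[0,1)$ are independent and have measure
$1/j$, so almost every $t\in[0,1)$ lies in infinitely many of them by the
Borel--Cantelli lemma. By periodicity,
\begin{equation}\label{eq:periodic}
 \LL^1(W_j\cap[t-\rho,t+\rho])\le(2\rho+h_j)/j
 \quad\text{for $t\in\R$, $\rho>0$}.
\end{equation}
Finally, if $j$ is the first index such that $W_j$ contains exactly one of two
numbers $s$ and $t$, say $s$, then
\begin{equation}\label{eq:jump}
 h_j/2\le f(s)-f(t)\le2h_j.
\end{equation}

Let $a=\Phi(x)\in E$. If $x_1\in W_j$ and $r=h_j/3$, then
$\Phi(y)\in\cball(a,r)$ implies $y_1\in W_j$ by \eqref{eq:jump}, and so
$\mu\,\cball(a,r)\le c(2r)^{m-1}\,5r/j$ by \eqref{eq:periodic}. Therefore
$\Theta^m_*(\mu,a)=0$ for almost all $a\in E$. On the other hand, by (B), this
lower density is at least $1$ at almost all points of the intersection of $E$
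with any $m$ dimensional submanifold of class $1$. So $E$ is purely
unrectifiable by (C).

Next, let $r>0$ and $\Phi(y)\in O(a,v)\cap\cball(a,r)$. By \eqref{eq:above} and
\eqref{eq:jump}, there is $j$ with
\[
 y_1\in W_j,\qquad h_j\le2r,\qquad|y_1-x_1|\le\min\{r,2h_j^{1/2}\}.
\]
Let $i$ be the least index with $h_i\le2r$. Then
$\sum_{j>i}h_j^{1/2}\le h_i/2\le r$, so by \eqref{eq:periodic} the possible
values of $y_1$ form a set of measure at most
$4r/i+\sum_{j>i}5h_j^{1/2}/j\le9r/i$. Hence
$\mu(O(a,v)\cap\cball(a,r))\le c(2r)^{m-1}\,9r/i$, and $i\to\infty$ as
$r\to0$.

Since $\Theta^{*m}(\mu,a)\ge2^{-m}$ for almost all $a\in E$ by
\cite[6.2]{Mat95}, the lower density in \ref{thm:main} cannot be replaced by
the upper density, whatever the positive constant. For the same reason,
rectifiability cannot be omitted from the hypotheses of \ref{cor:half}.
\end{example}

\end{document}
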